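# The largest distance of Reed–Solomon quantum MDS codes of a given length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hermitian self-orthogonal generalized Reed–Solomon code of length $n$ and dimension $d-1$ over $\mathbb F_{q^2}$ gives an $[[n,n-2d+2,d]]_q$ quantum MDS code. We prove that $d\le a+n/(2a)$, where $a=\lceil n/(q+1)\rceil$, and we give matching constructions. For odd $q$ this determines the largest $d$ for every $n\le (q^2-1)/4$, and to within one for almost every $n\le q^2/2$. For odd $q\ge729$ and $d\le 3q/4$, it determines all possible lengths $n\le q^2$. We also obtain results for even $q$ and for longer codes.

## 1. Introduction

Let $q$ be a prime power and $2\le n\le q^2$. Let $D(n)$ be the largest $d$ for which there is a Hermitian self-orthogonal generalized Reed–Solomon (GRS) code of length $n$ and dimension $d-1$ over $\mathbb F_{q^2}$. Dimension zero is allowed. By the Hermitian construction [1], there is an $[[n,n-2d+2,d]]_q$ quantum MDS code whenever $2\le d\le D(n)$.

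### Previous results

Fang and Fu [4] constructed six families of lengths $m(q^2-1)/s$ or $1+m(q^2-1)/s$, with $s\mid q\pm1$. All six satisfy
$$d\le \frac{q+1}2+\frac{n}{2(q-1)}.\tag{1}$$
Many families of special lengths have been found since. They include multiples of $q\pm1$ [6], lengths congruent to $0$ or $1$ modulo $(q\pm1)/2$ [11], lengths in product form [3], and lengths arising from complements of trace and norm fibres [7].

The strongest general result I know is due to Ball and Vilar [2]. They gave a polynomial criterion for existence. For $q/2+1\le d\le q$, they proved that the *smallest* $n$ with $D(n)\ge d$ is
$$(q+1)\Big(d-\frac{q+1}2\Big)\quad(q\text{ odd}),\qquad q\Big(d-\frac q2\Big)\quad(q\text{ even}).\tag{2}$$
This leaves open which larger lengths occur. Grassl and Rötteler [5] conjectured that almost all do, although their computations showed some gaps.

### New results

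Throughout the paper,
$$a=\Big\lceil\frac n{q+1}\Big\rceil,\qquad r=a(q+1)-n\in[0,q],\qquad \Delta(n)=a+\Big\lfloor\frac n{2a}\Big\rfloor .$$
Thus $\Delta(n)=q/2+n/q+O(q^2/n)$, and always $\Delta(n)<n/q+(q+3)/2$.

**Theorem 1.** For every $q$ and $n$, we have $D(n)\le\Delta(n)$.

**Theorem 2.** Let $q$ be odd.

- (a) If $a\le (q+1)/4$, then $D(n)=\Delta(n)$.
- (b) If $a\le q/2-\sqrt{2q}$, then $D(n)\ge\Delta(n)-1$. Moreover $D(n)=\Delta(n)$, except possibly when $(q+1)/2<r<2a$.

There are $q^2/16+O(q)$ lengths $n\le q^2/2$ with $(q+1)/2<r<2a$. So Theorem 2 determines $D(n)$ exactly for a proportion $7/8-o(1)$ of the lengths up to $q^2/2$.

**Theorem 3.** Let $q\ge729$ be odd, $2\le d\le 3q/4$ and $2\le n\le q^2$. A Hermitian self-orthogonal GRS code of length $n$ and dimension $d-1$ exists if and only if $n\ge 2a(d-a)$.

This proves a precise form of the Grassl–Rötteler conjecture for these $q$ and $d$. Indeed, let $a_0$ be the least positive integer with $2(d-a_0)\le q+1$. No length with $a<a_0$ occurs, and at most $\max(0,q+1-2i^2)$ lengths with $a=a_0+i$ are missing. Hence only $O(q^{3/2})$ lengths above the smallest one are missing.

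**Theorem 4.** Let $q$ be even.

- (a) If $n\le aq$ and $a\le (q-10\sqrt q-11)/8$, then $D(n)=\Delta(n)$.
- (b) Fix $0<\varepsilon\le1/4$. If $q$ is sufficiently large and $\varepsilon q^2\le n\le(1/2-\varepsilon)q^2$, then $D(n)\ge\Delta(n)-3\lceil1/\varepsilon\rceil$.

**Theorem 5.** Put $\rho=n/q^2$. The following hold with absolute implied constants.

- (a) If $1/5\le\rho\le1/2$, then $D(n)=(\frac12+\rho)q+O(\sqrt q)$.
- (b) If $q$ is odd and $\rho\ge1/2$, then $D(n)\ge\frac{1+\rho}2q-O(\sqrt q)$.
- (c) If $q$ is odd and $1/2\le\rho\le3/4-1/q$, then $D(n)\ge(\frac32-\sqrt{1-\rho})q-O(\sqrt q)$.
- (d) If $q$ is even and $\rho\ge1/2$, then $D(n)\ge\frac{3+\rho}4q-O(\sqrt q)$.

### Comparison and scope

The leading term of (1) is $\frac{1+\rho}2q$. For fixed $0<\rho\le1/2$, we obtain $(\frac12+\rho)q$ at every length, which doubles the excess over $q/2$. To my knowledge this value was previously reached only at special lengths, as in [2, 3]. Theorem 5(c) and, for $\rho<1$, Theorem 5(d) also exceed (1) in the leading term.

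For example, [4] gives a $[[697,627,36]]_{59}$ code, while Theorem 2 gives $[[697,617,41]]_{59}$. The paper [3] gives $[[45,33,7]]_{11}$, while Lemma 9 below, with $(c,b,e)=(4,6,3)$, gives $[[45,29,9]]_{11}$. Both new distances equal $\Delta(n)$.

Theorem 1 implies the lower bounds in (2), and it excludes further intervals of lengths. For $q=7$ it explains the missing lengths $9,10,11$ at $d=5$ and $17$ at $d=6$, found by computer in [5].

The upper bound concerns GRS codes, not arbitrary quantum MDS codes. For odd $q$ and $\rho>3/4$, we cover all lengths but do not improve the distance (1).

## 2. Words and deletions

Write $F=\mathbb F_{q^2}$, $\bar x=x^q$, $\operatorname{Tr}x=x+\bar x$ and $N(x)=x\bar x$. The *bidegree* of a polynomial in $F[X,Y]$ is the pair $(\deg_X,\deg_Y)$.

A *word of level $d$* is a function $u:F\to\mathbb F_q$ such that
$$\sum_{x\in F}u(x)\,x^i\bar x^j=0\qquad(0\le i,j\le d-2).\tag{3}$$
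Its *weight* is the size of its support. These words form the puncture code of Rains [9]. They form an $\mathbb F_q$-space that is invariant under invertible substitutions $x\mapsto\gamma x+\tau$. A word of level $d$ also has every smaller level.

We use the standard criterion:

> $D(n)\ge d$ if and only if there is a word of level $d$ and weight $n$.

To see this, write $u(x)=N(v_x)$ on the support, which is possible because the norm is surjective. Then (3) says exactly that the code $\{(v_xf(x))_x:\deg f\le d-2\}$ is Hermitian self-orthogonal. The equations with $j=0$ force $n\ge d$ by Vandermonde's determinant, so the code has dimension $d-1$.

The next lemma, and the two starting words used in Sections 4 and 5, come from Ball and Vilar [2].

**Lemma 6.**

1. If $g\in F[X]$ has degree at most $q$, then $\operatorname{Tr}g(x)$ is a word of level $q$.
2. Let $u$ have level $d$. If $E$ has bidegree at most $(c,c)$ and $E(x,\bar x)\in\mathbb F_q$ for all $x\in F$, then $u(x)E(x,\bar x)$ has level $d-c$.

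*Proof.* For $i,j\le q-2$, the polynomial $g(X)X^{i+qj}$ has degree at most $q^2-2$, so its values on $F$ sum to zero. Conjugating and exchanging $i$ and $j$ gives the same for $\overline{g(x)}x^i\bar x^j$. This proves the first part. The second is immediate from (3). ∎

In particular, at the cost of one level we may *delete* from the support any line $\operatorname{Tr}(\gamma x)=y$, any circle $N(x-x_0)=y$, or any single point, given by $N(x-x_0)=0$. Many points can be deleted more cheaply than one at a time.

**Lemma 7.** Let $u$ have level $d$ and weight $w$. Let $j,z$ be integers with $1\le j\le q$ and $0\le z\le j^2w/q^2$. Then there is a word of level $d-3j$ and weight $w-z$ supported inside the support of $u$.

*Proof.* Fix $\omega\in F\setminus\mathbb F_q$ and write $x=s+t\omega$ with $s,t\in\mathbb F_q$. Both $s$ and $t$ are linear forms in $x,\bar x$. By averaging, there are $j$-subsets $A,B\subseteq\mathbb F_q$ such that $A+B\omega$ contains at least $z$ support points.

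Choose $B'\subseteq B$ maximal such that the number $z'$ of support points in $A+B'\omega$ is at most $z$. Then $z-z'<j$. The function
$$N\Big(\prod_{\alpha\in A}(s-\alpha)+\omega\prod_{\beta\in B'}(t-\beta)\Big)$$
has total degree at most $2j$ in $x,\bar x$, and it vanishes exactly on $A+B'\omega$. Multiply $u$ by it, and then delete $z-z'$ single points. ∎

## 3. The upper bound

The argument is of Cayley–Bacharach type, and the shape of the inequality was suggested by Reider's method [10]. We need only the following standard interpolation property of complete intersections.

**Lemma 8.** Let $A,B\in F[X,Y]$ be coprime, of bidegrees $(\alpha,\beta)$ and $(\beta,\alpha)$, and put $s=\alpha+\beta$. Let $P\in F^2$ be a common zero. Then some polynomial of bidegree at most $(s,s)$ equals $1$ at $P$ and vanishes at all other common zeros in $F^2$.

*Proof.* The bihomogenizations of $A$ and $B$ in their exact bidegrees are coprime. They therefore define a zero-dimensional subscheme $Z$ of $\mathbb P^1\times\mathbb P^1$ over $F$. Its Koszul resolution, twisted by $(s,s)$, is
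$$0\to\mathcal O\to\mathcal O(\beta,\alpha)\oplus\mathcal O(\alpha,\beta)\to\mathcal I_Z(s,s)\to0.$$
By the Künneth formula, $H^1(\mathcal O(i,j))=H^2(\mathcal O(i,j))=0$ for $i,j\ge0$. Hence $H^1(\mathcal I_Z(s,s))=0$. The restriction $H^0(\mathcal O(s,s))\to H^0(\mathcal O_Z(s,s))$ is therefore surjective, so we can prescribe values at the rational points of $Z$. ∎

**Proof of Theorem 1.** Let $u$ have level $d$ and support $W$, with $|W|=n$. We may assume $b:=d-a\ge1$. We must show that $n\ge2ab$. Suppose instead that $n<2ab$.

For $G=\sum g_{ij}X^iY^j$, put $G^*=\sum\bar g_{ij}X^jY^i$. This defines a ring involution of $F[X,Y]$, and $G^*(x,\bar x)=\overline{G(x,\bar x)}$.

Let $V\subseteq F^W$ be the space of functions $x\mapsto G(x,\bar x)$, where $G$ has bidegree at most $(a-1,b-1)$. For two such polynomials, $G_1G_2^*$ has bidegree at most $(d-2,d-2)$. By (3), $V$ is totally isotropic for the nondegenerate Hermitian form
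$$\langle f_1,f_2\rangle=\sum_{x\in W}u(x)f_1(x)\overline{f_2(x)}.$$
Hence $\dim V\le n/2<ab$. So some nonzero $G$ of bidegree at most $(a-1,b-1)$ vanishes at $(x,\bar x)$ for every $x\in W$. The same is true of $G^*$.

Let $H=\gcd(G,G^*)$. Since $H^*$ is a scalar multiple of $H$, the bidegree of $H$ is $(c,c)$ for some $c\le a-1\le q-1$. Write $G=HA$ and $G^*=HB$. Then $A$ and $B$ are coprime, of bidegrees $(\alpha,\beta)$ and $(\beta,\alpha)$, where
$$\alpha+\beta+2c\le d-2.\tag{4}$$

Since $c<q$, the polynomial $H(X,X^q)$ is nonzero. Its degree is at most $(a-1)(q+1)<n$. Therefore the set
$$W'=\{x\in W:H(x,\bar x)\ne0\}$$
contains some point $x_0$. For each $x\in W'$, the point $(x,\bar x)$ is a common zero of $A$ and $B$.

Lemma 8 gives a polynomial $E$ of bidegree at most $(\alpha+\beta,\alpha+\beta)$ such that $E(x,\bar x)$ is $1$ at $x_0$ and $0$ on the rest of $W'$. By (4), $HE$ has bidegree at most $(d-2,d-2)$. Thus (3) gives
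$$0=\sum_{x\in W}u(x)(HE)(x,\bar x)=u(x_0)H(x_0,\bar x_0)\ne0,$$
a contradiction. ∎

## 4. Odd characteristic

Let $q=2M+1$, and let $S$ be the set of nonzero squares of $F$. The word
$$\operatorname{Tr}\big(x^{(q+1)/2}\big)=x^{(q+1)/2}\big(1+x^{(q^2-1)/2}\big)$$
has level $q$ and support $S$.

The set $S$ is partitioned into $M$ *rows*, the circles $N(x)=y$ with $y$ a nonzero square of $\mathbb F_q$. It is also partitioned into $M+1$ *columns*, the cosets of $\mathbb F_q^*$ in $S$. Each column is a line through $0$ with $0$ removed. Since $N(tx)=t^2N(x)$ for $t\in\mathbb F_q$, each row meets each column in exactly two points.

**Lemma 9.** Let $1\le c\le M$ and $1\le b\le M+1$. There are words supported in $S$:

1. of level $c+b$ and weight $2cb$;
2. of level $c+b-1$ and weight $2cb-e$, for every integer $e$ with
$$\max(0,2c+b-q)\le e\le\min(2c,b).$$

*Proof.* Keep any $c$ rows and $b$ columns, and delete the other $q-c-b$ rows and columns. This proves the first part. For the second, it suffices to choose the rows, the columns and a line $\ell$ so that $\ell$ contains exactly $e$ of the $2cb$ points. We then delete $\ell$.

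Fix $\theta\ne0$ with $\bar\theta=-\theta$, and consider $\ell=\gamma(1+\theta\mathbb F_q)$ with $\gamma\ne0$. This line misses $\gamma\theta\mathbb F_q^*$ and meets every other coset of $\mathbb F_q^*$ once. So $m=|\ell\cap S|$ equals $M$ if $\gamma\theta\in S$, and $M+1$ otherwise. Also,
$$N(\gamma(1+\theta t))=N(\gamma)(1-\theta^2t^2).$$
Thus two distinct points of $\ell$ have the same norm exactly when their parameters $t$ are opposite. Every row meeting $\ell$ therefore meets it twice, except that one row meets it once when $m$ is odd.

Put $f=\max(e,2c-M)$. The hypotheses give
$$0\le f\le\min(2c,M+1),\qquad 0\le b-e\le M+1-f.$$
Choose $\gamma$ so that $m\equiv f\pmod2$. The even integer $m-f$ lies between $-1$ and $2(M-c)+1$, so $0\le m-f\le2(M-c)$.

Keep $\lceil f/2\rceil\le c$ rows that together contain exactly $f$ points of $\ell$. Only $(m-f)/2\le M-c$ other rows meet $\ell$. We can therefore complete the selection to $c$ rows using rows that miss $\ell$.

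The $f$ points lie in distinct columns. Keep $e$ of these columns and $b-e$ of the other $M+1-f$ columns. ∎

**Proof of Theorem 2(a).** Here $2a\le M+1$. Put $b=\lceil n/(2a)\rceil\le M+1$ and $e=2ab-n$, so that $0\le e<2a$. If $e=0$, then $\Delta(n)=a+b$ and Lemma 9(1) applies.

If $e\ge1$, then $\Delta(n)=a+b-1$ and $2a+b-q\le1\le e$. To apply Lemma 9(2), it remains to show that $e\le b$. Put $j=M+1-b$, so that $r=2aj+e$. If $j=0$, then $e<2a\le b$. If $j\ge1$, then
$$2(e+j)\le(e+1)(j+1)\le2aj+e+1.\tag{5}$$
The right side is $r+1\le2(M+1)$, so again $e\le b$. Theorem 1 gives the matching upper bound. ∎

For larger $a$, we join the intervals of weights given by Lemma 9.

**Lemma 10.** Let $c_0$ be an integer with $M/2\le c_0\le M$, and put $\delta=M-c_0$. Every integer $w$ with
$$c_0(q+1)-\min(2c_0,M+1)\le w\le c_0(q+1)-M+\frac{\delta(\delta+5)}2$$
is the weight of a word of level $d=c_0+M$ supported in $S$.

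*Proof.* For $c_0\le c\le\lceil d/2\rceil$, put $b=d+1-c$. Then $c\le M$, $1\le b\le M+1$, and $2c+b-q=c+c_0-M\ge0$. Lemma 9(2) gives, at level $d$, all integer weights in $[L_c,R_c]$, where
$$L_c=2cb-\min(2c,b),\qquad R_c=2cb-2c-b+q.$$
For $c<\lceil d/2\rceil$ we have $2(c+1)>b-1$ and $2b\le q+1$. Hence
$$L_{c+1}=(2c+1)(b-1)=2cb-2c+b-1\le R_c.$$
These intervals therefore cover $[L_{c_0},R_{\lceil d/2\rceil}]$. The left endpoint is the one stated. Since $d=2M-\delta$, the right endpoint is
$$\frac{d(d-1)}2+q-1=c_0(q+1)-M+\frac{\delta(\delta+5)}2.\qquad∎$$

**Proof of Theorem 2(b).** By part (a), we may assume $2a\ge M+2$. Then $r<4a$ and
$$\Delta(n)=a+M+1-\Big\lceil\frac r{2a}\Big\rceil\ge a+M-1.\tag{6}$$
Lemma 10 applies to both $c_0=a$ and $c_0=a-1$. In both cases $\delta\ge\sqrt{2q}-1/2$, so $\delta(\delta+5)/2\ge q$. The right endpoint in that lemma is thus at least $c_0(q+1)+M+1$.

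- If $r=0$ or $r=2a$, Lemma 9(1) gives level $\Delta(n)$.
- If $1\le r\le M+1$, Lemma 10 with $c_0=a$ gives level $a+M=\Delta(n)$.
- If $r\ge M+2$, then $1\le n-(a-1)(q+1)\le M$. Lemma 10 with $c_0=a-1$ gives level $a+M-1$. This is $\Delta(n)$ if $r>2a$, and $\Delta(n)-1$ otherwise. ∎

All words constructed in the proof of Theorem 2 are supported in $S$.

**Proof of Theorem 3.** The condition $n\ge2a(d-a)$ is equivalent to $d\le\Delta(n)$, so it is necessary by Theorem 1. Assume that it holds.

*Case 1: $n\le|S|=(q^2-1)/2$.* We construct a word of level $d$ and weight $n$ supported in $S$.

If $a\le q/2-\sqrt{2q}$, use the proof of Theorem 2. In its exceptional case we have $2a\ge M+3$, so the level obtained is $a+M-1\ge(3q-1)/4$. This is at least $d$, because $4d\le3q$ and $q$ is odd.

If $a>q/2-\sqrt{2q}$, keep $a\le M$ full rows. This gives weight $a(q+1)\ge q^2/3$ and level $a+M+1>q-\sqrt{2q}$. Apply Lemma 7 with $z=r$ and $j=\lceil\sqrt{3q}\rceil$. The resulting level exceeds
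$$q-(\sqrt2+3\sqrt3)\sqrt q-3,$$
which is at least $3q/4$ for $q\ge729$.

*Case 2: $|S|<n<q^2$.* Write $n=n_1+n_2$ with $n_1=\lfloor n/2\rfloor$. Then $M(M+1)\le n_i\le|S|$, so $a_i=\lceil n_i/(q+1)\rceil\ge M/2$.

If $2a_i\le M+1$, then $\Delta(n_i)\ge a_i+M$. If $2a_i\ge M+2$, then $\Delta(n_i)\ge a_i+M-1$, as in (6). In either case,
$$\Delta(n_i)\ge M+\lceil M/2\rceil=\lfloor3q/4\rfloor\ge d.$$
Case 1 gives words $u_1,u_2$ of level $d$ and weights $n_1,n_2$, supported in $S$. For a nonsquare $\gamma\in F$, the words $u_1(x)$ and $u_2(\gamma x)$ have disjoint supports. Their sum has weight $n$.

*Case 3: $n=q^2$.* The constant word $1$ has level $q$ by Lemma 6. ∎

## 5. Even characteristic

Let $q$ be even, and let $\operatorname{tr}:\mathbb F_q\to\mathbb F_2$ be the absolute trace. For $\gamma\in\mathbb F_q$, Lemma 6 shows that
$$\operatorname{tr}(\gamma\operatorname{Tr}x)=\operatorname{Tr}\big(\gamma x+(\gamma x)^2+(\gamma x)^4+\dots+(\gamma x)^{q/2}\big)\tag{7}$$
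has level $q$. For $\gamma=1$, its support consists of $q/2$ *rows*: the lines $\operatorname{Tr}x=y$ with $\operatorname{tr}y=1$. Keeping $c$ rows gives weight $cq$ and level $q/2+c$.

The circle $N(x)=1$ meets the line $\operatorname{Tr}x=0$ once. For $y\ne0$, it meets $\operatorname{Tr}x=y$ exactly when $X^2+yX+1$ is irreducible over $\mathbb F_q$, that is, when $\operatorname{tr}(1/y)=1$. The intersection is then a pair $\{x,x+y\}$. Call a row *good* if $\operatorname{tr}(1/y)=1$, and *bad* otherwise.

Define the *columns* to be the $q/2$ circles $N(x+\tau)=1$, where $\tau\in\mathbb F_q$ and $\operatorname{tr}\tau=0$. They miss the bad rows. They meet a good row in the pairs $\{x+\tau,x+y+\tau\}$. These pairs partition the row, since it is a coset of $\mathbb F_q$ and $\operatorname{tr}y=1$.

**Lemma 11.** Fix $y_0\in\mathbb F_q^*$. As $y$ runs through $\mathbb F_q\setminus\{0,y_0\}$, the triple
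$$\big(\operatorname{tr}y,\ \operatorname{tr}(1/y),\ \operatorname{tr}(1/(y+y_0))\big)$$
takes each value in $\mathbb F_2^3$ at least $(q-10\sqrt q-11)/8$ times.

*Proof.* We use Weil's bound in the following form [8]. If $f\in\mathbb F_q(y)$ has exactly $s\ge1$ poles on $\mathbb P^1$, all simple and rational, then the sum of $(-1)^{\operatorname{tr}f(y)}$ over the other points of $\mathbb P^1(\mathbb F_q)$ has absolute value at most $(2s-2)\sqrt q$.

For a sum of $s$ of our three functions, the character sum over $y\notin\{0,y_0,\infty\}$ therefore has absolute value at most $(2s-2)\sqrt q+3-s$. Expanding the indicator of the prescribed triple in characters gives a count of at least
$$\tfrac18\big(q-2-3\cdot2-3(2\sqrt q+1)-4\sqrt q\big).\qquad∎$$

**Proof of Theorem 4(a).** Put $b=\lceil n/(2a)\rceil\le q/2$, $e=2ab-n$ and $j=q/2-b$. Then $0\le e<2a$ and $2aj+e=aq-n\le q-1$. Keeping $a$ good rows and deleting $j$ columns gives weight $2ab$ and level $a+b$. Lemma 11 supplies enough good rows, so this settles the case $e=0$.

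Suppose $e\ge1$. Choose a good row $y_0$ and a point $x_0$ on it, and let $C$ be the circle $N(x+x_0)=1$. It meets row $y_0$ once. It meets another row $y$ twice if $\operatorname{tr}(1/(y+y_0))=1$, and otherwise misses it.

By Lemma 11, there are at least $a$ good rows of each of the last two kinds. We can therefore choose $a$ good rows containing exactly $e$ points of $C$, using row $y_0$ exactly when $e$ is odd.

These $e$ points lie in at most $e$ columns. If $j\ge1$, inequality (5) gives $e+j\le q/2$. So we can choose the $j$ deleted columns to avoid these points. Deleting $C$ as well gives weight $n$ and level $a+b-1=\Delta(n)$. ∎

**Proof of Theorem 4(b).** Let $g$ and $g'$ be the numbers of good and bad rows. Then $g+g'=q/2$, and Lemma 11 gives $g,g'\ge q/8$ for large $q$. Put $j=\lceil1/\varepsilon\rceil$.

Keep $c$ rows, of which $f$ are good, and delete $j$ columns. This gives level $q/2+c-j$ and weight $cq-2jf$. The integer $f$ can take any value from $\max(0,c-g')$ to $\min(c,g)$. This interval has length $\min(c,g,g',q/2-c)$.

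The largest of these weights is $T_c=cq-2j\max(0,c-g')$. It satisfies $(c-j)q\le T_c\le cq$ and $T_c-T_{c-1}\le q$. Take the least $c$ with $T_c\ge n$. For large $q$,
$$T_c<n+q,\qquad \varepsilon q\le n/q\le c\le n/q+j+1\le(1-\varepsilon)q/2.$$
The interval for $f$ thus has length at least $\varepsilon q/2$. So the available weights descend from $T_c$, in steps of $2j$, to at most $T_c-q<n$. One of them lies in $[n,n+2j)$.

Delete at most $2j-1$ single points to reach weight $n$. The resulting level is at least $q/2+n/q-3j+1>\Delta(n)-3j-1/2$. Being an integer, it is at least $\Delta(n)-3j$. ∎

## 6. Proof of Theorem 5

We may assume that $q$ is large. Lemma 7 with $j=\lceil\sqrt{20q}\rceil$ has the following consequence. If $n\ge q^2/5$, any word with weight in $[n,n+4q]$ can be *trimmed* to weight exactly $n$, inside its support, at a cost of $O(\sqrt q)$ levels.

**(a)** Keep $\lceil n/(q+1)\rceil$ rows if $q$ is odd, or $\lceil n/q\rceil$ rows if $q$ is even. The level is $q/2+n/q+O(1)$. Now trim. Theorem 1 gives the upper bound.

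**(b)** For $n=q^2$, use the constant word. Otherwise, apply the construction in (a) to $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Combine the two words as in Case 2 of the proof of Theorem 3.

**(c)** Order the rows of $S$, and let $W_i$ be the union of the first $i$ rows. It is the support of a word $u_i$ of level $i+M+1$. Put
$$\sigma=1-\sqrt{1-\rho}\le\tfrac12,\qquad c=\Big\lfloor\frac{\sigma q^2}{q+1}\Big\rfloor\le M,\qquad w=|W_c|\le\sigma q^2.$$
Since $\sum_{\tau\ne0}|W_c\cap(W_c+\tau)|=w(w-1)$, some $\tau\ne0$ gives an intersection of size at least $w^2/q^2-1$. Fix this $\tau$, and put $U_i=|W_i\cup(W_i+\tau)|$. Then
$$U_c\le2w-w^2/q^2+1\le(2\sigma-\sigma^2)q^2+1=n+1.$$

The standard count of squares with a given nonzero difference gives $|S\cap(S+\tau)|\in\{(q^2-5)/4,(q^2-1)/4\}$. Therefore
$$U_M\ge3(q^2-1)/4=\lfloor3q^2/4\rfloor\ge n+q.$$
Since $U_{i+1}-U_i\le2(q+1)$, some $i\ge c$ satisfies $n+q\le U_i\le n+4q$.

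Consider the words $u_i(x)+\lambda u_i(x-\tau)$ with $\lambda\in\mathbb F_q^*$. Each point common to the two supports cancels for exactly one $\lambda$. So for some $\lambda$, at most $(q+1)/4$ points cancel. This word has weight in $[n,n+4q]$ and level at least $c+M+1=(\frac12+\sigma)q+O(1)$. Now trim.

**(d)** Choose linearly independent $\mathbb F_2$-linear maps $b_1,b_2,b_3:\mathbb F_q\to\mathbb F_2$, and put $b_0=1+b_1+b_2+b_3$. By (7) and Lemma 6, each $b_i(\operatorname{Tr}x)$ has level $q$.

For $0\le i\le3$, let $Y_i$ be the set on which $b_i=1$ and the other three functions vanish. These four sets are disjoint, and each has size $q/8$. Put $m=\lfloor(1-\rho)q\rfloor\le q/2$. Choose sets $Z_i\subseteq Y_i$ of total size $m$, each of size at most $\lceil m/4\rceil$. Define
$$f(y)=\sum_{i=0}^3\lambda_i\,b_i(y)\prod_{z\in Z_i}(y-z),$$
where the $\lambda_i$ are independent and uniform in $\mathbb F_q^*$.

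On $Y_i$, the function $f$ vanishes exactly on $Z_i$. At each of the $q/2$ points outside $\bigcup Y_i$, at least one summand is nonzero, because $\sum b_i=1$. So $f$ vanishes at such a point with probability at most $1/(q-1)$. The expected number of these additional zeros is less than one. Hence some choice of the $\lambda_i$ gives exactly $m$ zeros.

By Lemma 6, $f(\operatorname{Tr}x)$ has level $q-\lceil m/4\rceil=\frac{3+\rho}4q+O(1)$. Its weight is $q(q-m)\in[n,n+q)$. Trimming completes the proof. ∎
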